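\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\htop}{h_{\mathrm{top}}}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Leb}{Leb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{Generic Birkhoff spectra are generic concave functions}
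\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $S_f$ be the Birkhoff spectrum of a continuous function $f:\Omega\to\RR^d$ on the full shift $\Omega=\{0,1\}^\NN$. It lies in the space $\cS$ of nonnegative upper semicontinuous concave functions on compact convex sets which attain their maximum $1$ at exactly one point. We prove that for every $f$ and every $S\in\cS$, the distance from $f$ to the set of functions with spectrum $S$ equals the horizontal distance between $S_f$ and $S$. We then construct a homeomorphism of $C(\Omega,\RR^d)$ onto $\cS\times\ell^2$ whose first coordinate is $f\mapsto S_f$. Hence the spectrum of the generic continuous function has a given property if and only if the generic element of $\cS$ has it. Buczolich, Maga and Moore showed that for $d=1$ the generic spectrum vanishes and has infinite slope at its endpoints. We extend this to every $d$ and show that neither statement holds with any prescribed rate. Inside its support the generic spectrum is $C^1$ and strictly concave, with second derivative zero almost everywhere. The distance formula and the product decomposition hold for functions with values in any separable Banach space, and in this generality we determine exactly which dynamical systems satisfy them.
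\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}
Let $\sigma$ be the shift on $\Omega=\{0,1\}^\NN$, and give $\Omega$ the metric $\sum_k2^{-k}|\omega_k-\omega_k'|$. For a continuous $f:\Omega\to\RR^d$ put
\[
E_f(\alpha)=\Big\{\omega\in\Omega:\lim_{n\to\infty}\frac1n\sum_{k=0}^{n-1}f(\sigma^k\omega)=\alpha\Big\},
\qquad S_f(\alpha)=\dim_HE_f(\alpha),
\]
with $\dim_H\emptyset=0$. The function $S_f$ is the \emph{Birkhoff spectrum} of $f$. By the work of Fan, Feng and Wu \cite{FFW}, its support $L_f$ is compact and convex, and $S_f$ is concave and upper semicontinuous on $L_f$. It takes the value $1$ at exactly one point. We call functions with these properties \emph{admissible}.

Buczolich, Maga and Moore \cite{BMM} asked what the spectrum can look like, and in particular what it looks like for the generic $f$ in the sense of Baire category. For $d=1$ they proved that the generic spectrum is continuous on $\RR$ and has infinite one-sided derivatives at both endpoints of $L_f$ \cite[Theorems 4.2.1 and 5.1.1]{BMM}. For the first statement see also Morris \cite{Morris}. They also showed that discontinuous spectra occur for a dense set of $f$, and they constructed a continuous spectrum with finite derivatives at the endpoints. When $d\ge2$, even the restriction of $S_f$ to $L_f$ can be discontinuous, as was shown by Wolf \cite{Wolf}.

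The possible shapes are now known. Kucherenko and Quas \cite{KQ} prescribed pressure functions on orthants away from the origin. Recently Hou, Lin and Tian \cite{HLT} proved that on a nontrivial transitive two-sided subshift of finite type every admissible function on $\RR^d$ is, after normalization, the entropy spectrum of a continuous function. For $d=1$ they treated a wider class of systems. They also studied the map $f\mapsto S_f$ for the Hausdorff distance between closed graphs, and found it to be lower but not upper semicontinuous. A realization theorem does not say where in $C(\Omega,\RR^d)$ the functions with a given spectrum lie, so it does not decide which shapes are generic.

Two further results on generic functions are close to our subject. Pavez-Molina \cite{PM} proved that the map $f\mapsto L_f$ is open and surjective, extending a realization theorem of Kucherenko and Wolf \cite{KW}. He deduced that the generic $L_f$ is strictly convex and has $C^1$ boundary. We follow his plan of obtaining generic properties from openness, but we have to control the entropy above every point of $L_f$ as well. For lattice systems, Israel \cite{Israel} proved that generic finite-dimensional spaces of long-range interactions contain no first-order phase transition. This is the thermodynamic counterpart of strict concavity of the generic spectrum.

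The aim of this paper is to describe the map $f\mapsto S_f$ up to homeomorphism, and thereby to reduce every question on the generic spectrum to a question on concave functions.

\subsection{Summary of the results, organization of the paper}
Let $\cS$ be the set of admissible functions. For $S,S'\in\cS$, let $\rho(S,S')$ be the supremum over $0<s\le1$ of the Hausdorff distance between $\{S\ge s\}$ and $\{S'\ge s\}$. This is a complete metric on $\cS$. The variational formula gives $\rho(S_f,S_g)\le\norm{f-g}$. Our first main result says that this inequality is the only obstruction to changing a spectrum:
\begin{equation}\label{eq:distance}
\inf\{\norm{g-f}:S_g=S\}=\rho(S_f,S)\qquad\text{for every $f$ and every $S\in\cS$.}
\end{equation}
Moreover, an almost optimal $g$ can be chosen to depend continuously on $f$ and $S$ (Theorem \ref{thm:distance}). The infimum need not be attained (Example \ref{ex:notattained}). The realization theorem of \cite{HLT} corresponds to the statement that the infimum is finite. Our proof does not use that theorem.

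Our second main result is that there is a homeomorphism
\[
C(\Omega,\RR^d)\longrightarrow\cS\times\ell^2\qquad\text{whose first coordinate is }f\mapsto S_f
\]
(Theorem \ref{thm:product}). Consequently, for an arbitrary set $\mathcal A\subset\cS$, we have $S_f\in\mathcal A$ for the generic $f$ if and only if $\mathcal A$ is residual in $\cS$ (Corollary \ref{cor:transfer}).

We prove both results for functions with values in a separable Banach space, on any system of finite positive entropy that satisfies three conditions on its entropy map. Expansive homeomorphisms with specification are examples. Theorem \ref{thm:necessary} shows that the three conditions are also necessary.

As an application we sharpen the theorems of \cite{BMM} on generic spectra and extend them to every $d$. The generic $S_f$ is continuous on $\RR^d$. It is strictly concave and $C^1$ in the interior of $L_f$, its gradient tends to infinity at $\partial L_f$, and its second derivative vanishes almost everywhere (Theorem \ref{thm:shape}). Its behaviour at the boundary is as irregular as these properties allow (Theorem \ref{thm:boundary}). For $d=1$ the latter theorem says the following. If $\varphi(t)\to0$ and $\varphi(t)/t\to\infty$ as $t\to0+$, then for the generic $f$
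\[
\liminf_{t\to0+}\frac{S_f(\max L_f-t)}{\varphi(t)}=0,\qquad
\limsup_{t\to0+}\frac{S_f(\max L_f-t)}{\varphi(t)}=\infty,
\]
and likewise at the left endpoint.

Section \ref{sec:prelim} fixes the setting. Section \ref{sec:tools} contains the tools, of which Lemma \ref{lem:interpolation} is the most important. The two main results and their converse are proved in Section \ref{sec:prescribed}, and the generic spectrum is described in Section \ref{sec:generic}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and terminology}
A property holds for the \emph{generic} point of a complete metric space if it holds on a residual set.

Throughout, $X$ is a compact metric space and $T:X\to X$ is a continuous map with topological entropy $0<\htop<\infty$. The set $\cM$ of invariant Borel probability measures carries the weak$^*$ topology. We use the normalized entropy $h(\mu)=h_\mu(T)/\htop$. It is affine on $\cM$ and its supremum is $1$; see \cite[Chapter 8]{Walters}. We put
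\[
\Delta=\{(\mu,s):\mu\in\cM,\ 0\le s\le h(\mu)\}.
\]

Let $V\ne\{0\}$ be a separable real Banach space with norm $|\cdot|$. The main case is $V=\RR^d$. We write $\cC=C(X,V)$ for the separable Banach space of continuous maps with the supremum norm, and $C(X)=C(X,\RR)$. Set
\[
A_nf=\frac1n\sum_{k=0}^{n-1}f\circ T^k,\qquad \nu(f)=\int f\,d\nu,
\]
where $\nu$ is any Borel probability measure. Every $f\in\cC$ is a uniform limit of finite sums $\sum_j\chi_jv_j$ with $\chi_j\in C(X)$ and $v_j\in V$. Hence $(f,\nu)\mapsto\nu(f)$ is continuous for the norm topology of $V$.

On $V\times\RR$ we use the norm $\max\{|\alpha|,|s|\}$, and we call $s$ the \emph{height} of $(\alpha,s)$. A subset of $V\times\RR$ is \emph{downward closed} if, together with $(\alpha,s)$, it contains $(\alpha,t)$ for all $0\le t\le s$. The Hausdorff distance between nonempty compact sets is denoted by $d_H$.

A function $S:V\to[0,1]$ is \emph{admissible} if it vanishes outside a compact convex set $L_S$, is concave and upper semicontinuous on $L_S$, and equals $1$ at exactly one point $\alpha_S$. By concavity, $L_S$ is the closure of $\{S>0\}$. We write $\cS=\cS(V)$ for the set of admissible functions, and put
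\[
K_S(s)=\{\alpha\in L_S:S(\alpha)\ge s\},\qquad
\Gamma_S=\{(\alpha,s):\alpha\in L_S,\ 0\le s\le S(\alpha)\}.
\]
The sets $\Gamma_S$ are exactly the compact, convex, downward closed subsets of $V\times[0,1]$ with precisely one point of height $1$. The \emph{horizontal distance} on $\cS$ is
\[
\rho(S,S')=\sup_{0\le s\le1}d_H\big(K_S(s),K_{S'}(s)\big).
\]
By Lemma \ref{lem:metric}(a) below, omitting $s=0$ does not change the supremum.

\subsection{Variational formula and standing assumptions}
For $f\in\cC$ we define $L_f=\{\mu(f):\mu\in\cM\}$ and
\begin{equation}\label{eq:variational}
S_f(\alpha)=\sup\{h(\mu):\mu\in\cM,\ \mu(f)=\alpha\},\qquad\sup\emptyset=0.
\end{equation}
This agrees with the definition in the introduction, by the following theorem.

\begin{theorem}[Fan, Feng and Wu \cite{FFW}]
Let $(X,T)=(\Omega,\sigma)$ and $f\in C(\Omega,\RR^d)$. Then $E_f(\alpha)\neq\emptyset$ if and only if $\alpha\in L_f$, and $\dim_HE_f(\alpha)$ is given by \eqref{eq:variational}.
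\end{theorem}

A version for Banach-valued functions on systems with specification, with topological entropy in place of dimension, can be found in \cite{FLP}. From now on we use only \eqref{eq:variational}.

Except in Subsection \ref{ss:necessary}, we assume the following.
\begin{enumerate}
\item[(A1)] $h$ is upper semicontinuous on $\cM$.
\item[(A2)] There is exactly one $\lambda\in\cM$ with $h(\lambda)=1$.
\item[(A3)] The pairs $(\mu,h(\mu))$ with $\mu$ ergodic are dense in $\Delta$.
\end{enumerate}
By (A1), the convex set $\Delta$ is compact. So is its continuous affine image
\[
\Gamma_f=\{(\mu(f),s):(\mu,s)\in\Delta\},
\]
which by (A2) has exactly one point of height $1$. Therefore $S_f\in\cS$ and $\Gamma_{S_f}=\Gamma_f$. Since $K_{S_f}(s)=\{\mu(f):h(\mu)\ge s\}$, we have
\begin{equation}\label{eq:lipschitz}
\rho(S_f,S_g)\le\norm{f-g}.
\end{equation}
For real functions on $\Omega$ this is essentially \cite[Lemma 3.1.3]{BMM}.

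\subsection{Examples}

\begin{example}
The full shift $(\Omega,\sigma)$ satisfies (A1)--(A3). The first two conditions are classical \cite[Chapter 8]{Walters}, and $\lambda$ is the $(1/2,1/2)$-Bernoulli measure.

To check (A3), let $\mathcal E$ be the closure of the set of pairs $(\nu,h(\nu))$ with $\nu$ ergodic. Suppose first that $\mu\in\cM$ has full support. The $k$-step Markov measure which agrees with $\mu$ on cylinders of length $k+1$ is ergodic. Its entropy is the conditional entropy $H_\mu(\omega_{k+1}\mid\omega_1,\dots,\omega_k)$, which tends to $h_\mu(\sigma)$. Thus $(\mu,h(\mu))\in\mathcal E$. Applying this to $(1-\theta)\mu+\theta\lambda$ and letting $\theta\to0$, we get the same for every $\mu\in\cM$. Finally, every $\mu$ is a limit of periodic measures $\nu_n$ \cite{Sigmund}. For $\theta\in[0,1]$ the measures $\theta\mu+(1-\theta)\nu_n$ tend to $\mu$ and have normalized entropy $\theta h(\mu)$. Hence $\Delta\subset\mathcal E$.

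More generally, (A1)--(A3) hold for every expansive homeomorphism with specification and positive entropy. Here (A1) follows from expansiveness and (A2) is Bowen's theorem \cite{Bowen}. Condition (A3) follows as above from the entropy density of ergodic measures \cite{EKW} and the density of periodic measures \cite{Sigmund}.
\end{example}

\begin{example}\label{ex:notattained}
The infimum in \eqref{eq:distance} need not be a minimum. On $\Omega$ take $V=\RR$, $f=0$, and $S(\alpha)=\alpha$ on $L_S=[0,1]$. Then $\rho(S_f,S)=1$. If $S_g=S$, then $\lambda(g)=1$. Together with $\norm g\le1$ this would force $g\equiv1$, whose spectrum is not $S$.
\end{example}

\section{Tools}\label{sec:tools}

\subsection{The space of admissible functions}
For $S\in\cS$ and $\delta\ge0$ let
\[
w_S(\delta)=\sup\{d_H(K_S(s),K_S(t)):s,t\in[0,1],\ |s-t|\le\delta\}.
\]
This is nondecreasing in $\delta$, and $|w_S(\delta)-w_{S'}(\delta)|\le2\rho(S,S')$.

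\begin{lemma}\label{lem:metric}
Let $S,S'\in\cS$.
\begin{enumerate}
\item[(a)] $w_S(\delta)\to0$ as $\delta\to0$.
\item[(b)] If $\delta=d_H(\Gamma_S,\Gamma_{S'})$, then $\delta\le\rho(S,S')\le\delta+2w_S(\delta)$.
\item[(c)] $(\cS,\rho)$ is a complete separable metric space, in which $S_n\to S$ if and only if $d_H(\Gamma_{S_n},\Gamma_S)\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $0<\delta<1$, $0<t-s\le\delta$ and $\alpha\in K_S(s)$. By concavity, $\alpha+\frac{t-s}{1-s}(\alpha_S-\alpha)\in K_S(t)$. Treating the cases $1-s\ge\sqrt\delta$ and $1-s<\sqrt\delta$ separately, we obtain
\[
w_S(\delta)\le\sqrt\delta\,\diam L_S+\diam K_S(1-\sqrt\delta).
\]
The compact sets $K_S(s)$ decrease to $\{\alpha_S\}$ as $s\to1$, so the right side tends to $0$.

(b) The first inequality is immediate. Put $w=w_S(\delta)$. If $\alpha'\in K_{S'}(s)$, then $(\alpha',s)$ is within $\delta$ of a point of $\Gamma_S$, so $\dist(\alpha',K_S(s))\le\delta+w$. For $s=1$ this gives $|\alpha_{S'}-\alpha_S|\le\delta+w$.

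Now let $\alpha\in K_S(s)$. If $s\le1-\delta$, choose $\beta\in K_S(s+\delta)$ with $|\beta-\alpha|\le w$, and then $(\beta',t)\in\Gamma_{S'}$ within $\delta$ of $(\beta,s+\delta)$. We have $t\ge s$, so $\beta'\in K_{S'}(s)$, and $|\beta'-\alpha|\le\delta+w$. If $s>1-\delta$, then $|\alpha-\alpha_S|\le w$, so $\alpha$ is within $\delta+2w$ of $\alpha_{S'}\in K_{S'}(s)$.

(c) The description of convergence follows from (a) and (b). It implies separability, since the nonempty compact subsets of $V\times\RR$ form a separable space. If $(S_n)$ is Cauchy, then the continuous maps $K_{S_n}$ converge uniformly to a continuous map $K$ from $[0,1]$ to the complete space of nonempty compact subsets of $V$. In the limit, $K$ is nonincreasing, $K(1)$ is a singleton, and
\[
\theta K(s)+(1-\theta)K(t)\subset K(\theta s+(1-\theta)t)\qquad(0\le\theta\le1).
\]
The set $\{(\alpha,s):\alpha\in K(s)\}$ is compact because $K$ is continuous. Hence it equals $\Gamma_S$ for some $S\in\cS$, and $\rho(S_n,S)\to0$.
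\end{proof}

\subsection{Continuous selections and majorants of the entropy}
The two lemmas of this subsection are standard, and we include their short proofs. The first is the selection argument of Browder \cite{Browder}.

\begin{lemma}\label{lem:selection}
Let $\cP$ be a metric space and $Y$ a normed space. For $p\in\cP$ let $Y(p)\subset Y$ be nonempty and convex. Suppose that $\{p:y\in Y(p)\}$ is open for every $y\in Y$. Then there is a continuous $u:\cP\to Y$ with $u(p)\in Y(p)$ for all $p$.
\end{lemma}

\begin{proof}
Take a locally finite partition of unity $(\chi_y)_{y\in Y}$ subordinate to the cover by the sets $\{p:y\in Y(p)\}$, and put $u(p)=\sum_y\chi_y(p)y$.
\end{proof}

\begin{lemma}\label{lem:majorant}
Let $W$ be a relatively open subset of $\cM\times[0,2]$ containing $\Delta$. Then there is $\psi\in C(X)$ such that $h(\mu)<\mu(\psi)$ and $(\mu,\mu(\psi))\in W$ for every $\mu\in\cM$.
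\end{lemma}

\begin{proof}
The set $\Delta'=\{(\mu,s):h(\mu)<s\le2\}$ is convex because $h$ is affine, and it is relatively open by (A1). It contains the compact set
\[
B=\big((\cM\times[0,2])\setminus W\big)\cup(\cM\times\{2\}).
\]
By local convexity, $B$ is covered by finitely many compact convex subsets of $\Delta'$. Their convex hull is compact and lies in $\Delta'$, so it is disjoint from $\Delta$. The Hahn--Banach theorem gives $\chi\in C(X)$ and $c,\gamma\in\RR$ such that $\mu(\chi)+cs<\gamma$ on $\Delta$ and $\mu(\chi)+cs>\gamma$ on $B$. Comparing $(\mu,0)$ with $(\mu,2)$ shows that $c>0$.

Put $\psi=(\gamma-\chi)/c$. Then $h(\mu)<\mu(\psi)$, and $\mu(\psi)<s$ whenever $(\mu,s)\in B$. Hence $(\mu,\mu(\psi))$ belongs to $\cM\times[0,2]$ but not to $B$.
\end{proof}

\subsection{An interpolation lemma}
For $S\in\cS$ and $\eta>0$ let
\[
U(S,\eta)=\{z\in V\times\RR:\dist(z,\Gamma_S)<\eta\}.
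\]
This set is open and convex. It is also downward closed. Indeed, if $(\beta,t)\in\Gamma_S$ and $0\le s'\le s$, then $(y,s')$ is at least as close to $(\beta,\min\{t,s'\})\in\Gamma_S$ as $(y,s)$ is to $(\beta,t)$.

The next lemma moves $\Gamma_f$ into $U(S,\eta)$ at an almost optimal cost, while controlling the integrals for finitely many ergodic measures. It plays the role that Lazar's affine selection theorem plays in \cite{HLT}. The idea is to replace the entropy by the integral of a continuous function $\psi$. We can then decide how far to move the average of $f$ along an orbit segment by looking at the average of $\psi$ along the same segment.

\begin{lemma}\label{lem:interpolation}
Let $f\in\cC$, $S\in\cS$, $r>\rho(S_f,S)$ and $\eta>0$, and put $U=U(S,\eta)$. Suppose that $\mu_1,\dots,\mu_m$ are distinct ergodic measures and that $y_1,\dots,y_m\in V$ satisfy
\[
|y_i-\mu_i(f)|<r,\qquad(y_i,h(\mu_i))\in U.
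\]
Then there is $g\in\cC$ such that
\[
\norm{g-f}<r,\qquad\Gamma_g\subset U,\qquad|\mu_i(g)-y_i|<\eta\quad(1\le i\le m).
\]
\end{lemma}

\begin{proof}
The open set $O=U+\{(v,0):|v|<r\}$ contains $\Gamma_f$, because $r>\rho(S_f,S)$. Consider
\[
W=\{(\mu,s)\in\cM\times[0,2]:(\mu(f),s)\in O\}\setminus\bigcup_{i=1}^m\{(\mu_i,s):(y_i,s)\notin U\}.
\]
It is relatively open, and it contains $\Delta$ since $U$ is downward closed. Lemma \ref{lem:majorant} gives $\psi\in C(X)$ such that, for all $\mu\in\cM$ and all $i$,
\begin{equation}\label{eq:psi}
h(\mu)<\mu(\psi),\qquad(\mu(f),\mu(\psi))\in O,\qquad(y_i,\mu_i(\psi))\in U.
\end{equation}

For all sufficiently large $n$ we have
\begin{equation}\label{eq:uniform}
(A_nf(x),A_n\psi(x))\in O\qquad\text{for every }x\in X.
\end{equation}
Otherwise there are points $x_n$ violating this for infinitely many $n$. A limit point $\mu$ of the corresponding measures $\frac1n\sum_{k<n}\delta_{T^kx_n}$ is invariant, and $(\mu(f),\mu(\psi))\notin O$ because $O$ is open. This contradicts \eqref{eq:psi}.

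The set of points whose empirical measures converge to $\mu_i$ has full $\mu_i$-measure, and these $m$ sets are disjoint. By Egorov's theorem and regularity, there are disjoint compact sets $X_1,\dots,X_m$ such that
\begin{equation}\label{eq:egorov}
2(\norm f+r)\,\mu_i(X\setminus X_i)<\eta
\end{equation}
and $(A_nf,A_n\psi)\to(\mu_i(f),\mu_i(\psi))$ uniformly on $X_i$. Consider the following condition on $(x,y)\in X\times V$:
\begin{equation}\label{eq:condition}
|y-A_nf(x)|<r\quad\text{and}\quad(y,A_n\psi(x))\in U.
\end{equation}
Fix $n$ so large that \eqref{eq:uniform} holds and that $(x,y_i)$ satisfies \eqref{eq:condition} for all $i$ and all $x\in X_i$. This is possible by \eqref{eq:psi} and the hypothesis on $y_i$.

For $x\in X_i$ put $Y(x)=\{y_i\}$. For all other $x$, let $Y(x)$ be the set of $y$ satisfying \eqref{eq:condition}. These sets are convex, and they are nonempty by \eqref{eq:uniform}. For fixed $y$, the set $\{x:y\in Y(x)\}$ is obtained from the open set defined by \eqref{eq:condition} by removing those $X_i$ for which $y_i\ne y$. Thus it is open. Lemma \ref{lem:selection} gives $u\in\cC$ such that $u=y_i$ on $X_i$ and $(x,u(x))$ satisfies \eqref{eq:condition} for every $x$. Define
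\[
g=f+u-A_nf.
\]

By compactness, $\norm{g-f}=\max_x|u(x)-A_nf(x)|<r$. For $\mu\in\cM$ we have $\mu(g)=\mu(u)$ and $\mu(\psi)=\mu(A_n\psi)$. The distance from $\Gamma_S$ is a continuous convex function, so Jensen's inequality gives
\[
\dist\big((\mu(g),\mu(\psi)),\Gamma_S\big)\le\int\dist\big((u(x),A_n\psi(x)),\Gamma_S\big)\,d\mu(x)<\eta.
\]
Since $h(\mu)<\mu(\psi)$ and $U$ is downward closed, it follows that $\Gamma_g\subset U$. Finally, $\norm u$ and $|y_i|$ are at most $\norm f+r$, so \eqref{eq:egorov} gives $|\mu_i(g)-y_i|=|\mu_i(u-y_i)|<\eta$.
\end{proof}

\section{Functions with a prescribed spectrum}\label{sec:prescribed}

\subsection{The distance formula}

\begin{theorem}\label{thm:distance}
For every $\varepsilon>0$ there is a continuous map $G:\cC\times\cS\to\cC$ such that, for all $f\in\cC$ and $S\in\cS$,
\[
S_{G(f,S)}=S\qquad\text{and}\qquad\norm{G(f,S)-f}\le(1+\varepsilon)\rho(S_f,S).
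\]
Consequently \eqref{eq:distance} holds, and $g\mapsto S_g$ maps every open ball in $\cC$ onto the open ball in $\cS$ with the corresponding center and the same radius.
\end{theorem}

We first show that the distance to the target spectrum can be reduced by a fixed factor. The theorem will follow by iteration.

\begin{lemma}\label{lem:step}
For every $\theta\in(0,1)$ there is a continuous map $Q:\cC\times\cS\to\cC$ such that
\begin{equation}\label{eq:step}
\norm{Q(f,S)-f}\le(1+\theta)\rho(S_f,S),\qquad\rho(S_{Q(f,S)},S)\le\theta\rho(S_f,S).
\end{equation}
\end{lemma}

\begin{proof}
If $S_f=S$, put $Q(f,S)=f$. It suffices to construct $Q$ on the open set $\cP=\{(f,S):S_f\ne S\}$, since the first inequality in \eqref{eq:step} then gives continuity at the remaining points.

For $p=(f,S)\in\cP$ put $r(p)=(1+\theta)\rho(S_f,S)$. By Lemma \ref{lem:metric}(a), the numbers $t>0$ with $2t+2w_S(2t)<\theta\rho(S_f,S)$ form a nonempty interval. For fixed $t$ this inequality is an open condition on $p$. Hence Lemma \ref{lem:selection} gives a continuous $\eta:\cP\to(0,\infty)$ with
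\begin{equation}\label{eq:eta}
2\eta(p)+2w_S(2\eta(p))<\theta\rho(S_f,S).
\end{equation}

Let $\cF$ be a finite nonempty set of pairs $(\mu,y)$ with $\mu$ ergodic and $y\in V$. We call $\cF$ a \emph{frame} for $p=(f,S)$ if $|y-\mu(f)|<r(p)$ for each of its pairs and
\[
d_H\big(\{(y,h(\mu)):(\mu,y)\in\cF\},\Gamma_S\big)<\eta(p).
\]

\begin{claim}
There are a countable locally finite cover of $\cP$ by relatively closed sets $\cP_j$, and sets $\cF_j$, such that $\cF_j$ is a frame for every $p\in\cP_j$ and no measure occurs twice in $\cF_1,\cF_2,\dots$
\end{claim}

\begin{proof}
Fix $p_0=(f_0,S_0)\in\cP$. Choose points $(y_i,s_i)\in\Gamma_{S_0}$, $1\le i\le m$, which form an $\eta(p_0)/2$-net in $\Gamma_{S_0}$. By the definition of $\rho$, there are $\nu_i\in\cM$ with $(\nu_i,s_i)\in\Delta$ and $|y_i-\nu_i(f_0)|<r(p_0)$. The conditions
\begin{equation}\label{eq:frame}
\max_i|y_i-\mu_i(f)|<r(p),\qquad d_H\big(\{(y_i,t_i):1\le i\le m\},\Gamma_S\big)<\eta(p)
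\end{equation}
define an open set of points $(p,(\mu_i,t_i)_{i\le m})\in\cP\times\Delta^m$, and this set contains $(p_0,(\nu_i,s_i)_{i\le m})$. So there are an open neighborhood $\mathcal N$ of $p_0$ and nonempty open sets $\Delta_1,\dots,\Delta_m\subset\Delta$ such that \eqref{eq:frame} holds on $\mathcal N\times\Delta_1\times\dots\times\Delta_m$. Any choice of ergodic $\mu_i$ with $(\mu_i,h(\mu_i))\in\Delta_i$ therefore gives a frame $\{(\mu_i,y_i)\}$ for all $p\in\mathcal N$.

Since $\cP$ is a separable metric space, there is a countable locally finite closed cover $(\cP_j)$ such that each $\cP_j$ lies in one of these neighborhoods $\mathcal N$. The set $\Delta$ is convex and is not a singleton, so it has no isolated points. By (A3), each of its nonempty open subsets thus contains $(\mu,h(\mu))$ for infinitely many ergodic $\mu$. We can therefore choose the measures of $\cF_1,\cF_2,\dots$ one at a time, avoiding the finitely many chosen before.
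\end{proof}

We return to the proof of the lemma. For $p=(f,S)\in\cP$, let $\cF(p)$ be the union of the finitely many $\cF_j$ with $p\in\cP_j$. Let $Y(p)$ be the set of $g\in\cC$ such that
\[
\norm{g-f}<r(p),\qquad\Gamma_g\subset U(S,\eta(p)),\qquad|\mu(g)-y|<\eta(p)\ \text{ for all }(\mu,y)\in\cF(p).
\]
The measures in $\cF(p)$ are distinct, so $Y(p)\neq\emptyset$ by Lemma \ref{lem:interpolation}. The second condition says that $(\mu(g),s)\in U(S,\eta(p))$ for all $(\mu,s)\in\Delta$. Hence all three conditions are convex in $g$.

For fixed $g$, the first two conditions are open in $p$, because $r$ and $\eta$ are continuous and $\Gamma_g$ is compact. The third is open as well: the cover is closed and locally finite, so $\cF(p')\subset\cF(p)$ for all $p'$ near $p$. Lemma \ref{lem:selection} now gives a continuous $Q:\cP\to\cC$ with $Q(p)\in Y(p)$.

Let $g=Q(p)$. The first inequality in \eqref{eq:step} holds by the definition of $r(p)$. Every point of $\Gamma_g$ is within $\eta(p)$ of $\Gamma_S$. Conversely, every point of $\Gamma_S$ is within $\eta(p)$ of some $(y,h(\mu))$ with $(\mu,y)\in\cF(p)$, and hence within $2\eta(p)$ of $(\mu(g),h(\mu))\in\Gamma_g$. Thus $d_H(\Gamma_g,\Gamma_S)\le2\eta(p)$. Lemma \ref{lem:metric}(b) and \eqref{eq:eta} give the second inequality in \eqref{eq:step}.
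\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:distance}]
Choose $\theta\in(0,1)$ with $(1+\theta)/(1-\theta)\le1+\varepsilon$. Put $f_0=f$ and $f_{n+1}=Q(f_n,S)$. Each $f_n$ depends continuously on $(f,S)$, and \eqref{eq:step} gives
\[
\rho(S_{f_n},S)\le\theta^n\rho(S_f,S),\qquad\norm{f_{n+1}-f_n}\le(1+\theta)\theta^n\rho(S_f,S).
\]
So $f_n$ converges, locally uniformly in $(f,S)$, to a limit $G(f,S)$. This limit is continuous and satisfies the required norm bound. By \eqref{eq:lipschitz} its spectrum is $S$. The remaining assertions follow from \eqref{eq:lipschitz}, as $\varepsilon$ is arbitrary.
\end{proof}

The formula has an equivalent form in terms of the topological pressure $P$.

\begin{corollary}
For all $f,g_0\in\cC$,
\[
\inf\big\{\norm{g-f}:P(q\circ g)=P(q\circ g_0)\text{ for all }q\in V^*\big\}
=\sup_{q\in V^*\setminus\{0\}}\frac{|P(q\circ f)-P(q\circ g_0)|}{\norm q}.
\]
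\end{corollary}

\begin{proof}
Let $c$ be the supremum. We show that $c=\rho(S_f,S_{g_0})$. This also shows that two functions have the same pressure function exactly when they have the same spectrum, so the corollary then follows from \eqref{eq:distance}.

By the variational principle, $P(q\circ f)=\max\{q(\alpha)+\htop s:(\alpha,s)\in\Gamma_f\}$. This gives $c\le\rho(S_f,S_{g_0})$. Suppose that the inequality is strict. After interchanging $f$ and $g_0$ if necessary, some $(\alpha,s)\in\Gamma_f$ lies outside the closed convex set $\Gamma_{g_0}+\{(v,0):|v|\le c\}$. So there are $q\in V^*$ and $\tau\in\RR$ with
\[
q(\alpha)+\tau s>\max\{q(\beta)+\tau t:(\beta,t)\in\Gamma_{g_0}\}+c\norm q.
\]
If $\tau<0$, the maximum is attained at $t=0$, and the inequality remains true with $\tau=0$. By continuity we may then take $\tau>0$, and by scaling $\tau=\htop$. Hence $P(q\circ f)>P(q\circ g_0)+c\norm q$, a contradiction.
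\end{proof}

\subsection{The spectrum map is a projection}

\begin{theorem}\label{thm:product}
There is a homeomorphism of $\cC$ onto $\cS\times\ell^2$ whose first coordinate is $f\mapsto S_f$. In particular, the functions with any given admissible spectrum form a set homeomorphic to $\ell^2$.
\end{theorem}

Let $Z$ be the space of sequences $z=(z_n)_{n\ge1}$ in $\cC$ with $2^n\norm{z_n}\to0$, and put
\[
\tau_n(z)=\sup_{k\ge n}2^k\norm{z_k}.
\]
With the norm $\tau_1$, it is a separable infinite-dimensional Banach space. We first prove the theorem with an extra factor $Z$. The idea of absorbing a retract into a sequence space, by means of a retraction that moves nearby points only slightly, is due to Toru\'nczyk \cite{Torunczyk}. We apply it to all the retractions $G(\cdot,S)$ at once.

\begin{lemma}\label{lem:stable}
There is a homeomorphism $\Phi:\cC\times Z\to\cS\times Z$ whose first coordinate is $(f,y)\mapsto S_f$.
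\end{lemma}

\begin{proof}
Take $G$ from Theorem \ref{thm:distance} with $\varepsilon=1$. Define $\Phi(f,y)=(S_f,z)$, where
\[
z_1=f+y_1,\qquad z_{n+1}=f+y_{n+1}-G(f+y_n,S_f).
\]
By \eqref{eq:lipschitz}, $\norm{G(f+y_n,S_f)-(f+y_n)}\le2\norm{y_n}$. Hence $\norm{z_{n+1}}\le\norm{y_{n+1}}+3\norm{y_n}$, and
\begin{equation}\label{eq:tail1}
\tau_{n+1}(z)\le7\tau_n(y)\qquad(n\ge1).
\end{equation}
In particular $z\in Z$.

To construct the inverse, take $(S,z)\in\cS\times Z$ and put
\[
g_1=z_1,\qquad g_{n+1}=z_{n+1}+G(g_n,S).
\]
For $n\ge2$ the function $g_n-z_n$ has spectrum $S$, so $\rho(S_{g_n},S)\le\norm{z_n}$. Therefore
\[
\norm{g_{n+1}-g_n}\le\norm{z_{n+1}}+2\norm{z_n}\qquad(n\ge2).
\]
Thus $g_n$ converges to some $f\in\cC$, and $S_f=S$. Put $y_n=g_n-f$. For $n\ge2$,
\begin{equation}\label{eq:tail2}
\norm{y_n}\le3\sum_{k\ge n}\norm{z_k}\le6\cdot2^{-n}\tau_n(z),\qquad\text{and hence}\qquad\tau_n(y)\le6\tau_n(z).
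\end{equation}
So $y\in Z$, and we set $\Psi(S,z)=(f,y)$. Since $g_n=f+y_n$, the definitions give $\Phi(\Psi(S,z))=(S,z)$. Conversely, if $(S,z)=\Phi(f,y)$, then $g_n=f+y_n$ by induction, so $\Psi(S,z)=(f,y)$.

It remains to check continuity. In $\Phi$, both $S_f$ and each $z_n$ depend continuously on $(f,y)$. In $\Psi$, each $g_n$ depends continuously on $(S,z)$, and by \eqref{eq:tail2} the convergence $g_n\to f$ is locally uniform. Hence $f$ and each $y_n$ are continuous in $(S,z)$. Along a convergent sequence in $Z$, the tails $\tau_n$ tend to $0$ uniformly as $n\to\infty$. By \eqref{eq:tail1} and \eqref{eq:tail2}, the same holds for the tails of the images. So coordinatewise convergence of the images implies convergence in $Z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:product}]
We use two classical results. By the Bartle--Graves theorem \cite{BG}, a bounded linear surjection between Banach spaces has a continuous right inverse. By Kadec's theorem \cite{Kadec}, every separable infinite-dimensional Banach space is homeomorphic to $\ell^2$.

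Let $N=\{f\in\cC:\mu(f)=0\text{ for all }\mu\in\cM\}$. This closed subspace contains $(\chi\circ T-\chi)v$ for all $\chi\in C(X)$ and $v\in V$. A generic point of an ergodic measure of positive entropy has an infinite orbit. On any finite initial part of this orbit the values of $\chi\circ T-\chi$ can be prescribed arbitrarily. Hence $N$ is infinite-dimensional.

Let $\pi:\cC\to\cC/N$ be the quotient map and $\kappa$ a continuous right inverse. Then $f\mapsto(\pi f,f-\kappa(\pi f))$ is a homeomorphism of $\cC$ onto $(\cC/N)\times N$. By Kadec's theorem, $N$ is homeomorphic to $N\times Z$. We obtain a homeomorphism
\[
\cC\longrightarrow(\cC/N)\times N\longrightarrow(\cC/N)\times N\times Z\longrightarrow\cC\times Z,\qquad f\mapsto(f',y),
\]
with $\pi f'=\pi f$, and therefore $S_{f'}=S_f$. Compose it with the map $\Phi$ of Lemma \ref{lem:stable}, and then apply a homeomorphism of $Z$ onto $\ell^2$ to the second coordinate.
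\end{proof}

\begin{corollary}\label{cor:transfer}
Let $\mathcal A$ be any subset of $\cS$. The set $\{f\in\cC:S_f\in\mathcal A\}$ is open, dense, nowhere dense, meager or residual in $\cC$ if and only if $\mathcal A$ has the same property in $\cS$.
\end{corollary}

\begin{proof}
The homeomorphism of Theorem \ref{thm:product} maps this set onto $\mathcal A\times\ell^2$. The first three cases follow at once, and the product is meager if $\mathcal A$ is. The converse follows from the Kuratowski--Ulam theorem \cite[Chapter 15]{Oxtoby}, by which the generic section of a meager set in a product of complete separable metric spaces is meager. For residual sets, take complements.
\end{proof}

\subsection{The assumptions are necessary}\label{ss:necessary}
In this subsection we assume only that $0<\htop<\infty$. The spectrum is still defined by \eqref{eq:variational}.

\begin{theorem}\label{thm:necessary}
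The following are equivalent.
\begin{enumerate}
\item[(i)] $(X,T)$ satisfies {\rm(A1)--(A3)}.
\item[(ii)] For every $V$, all spectra are admissible and \eqref{eq:distance} holds.
\item[(iii)] For every $V$, all spectra are admissible and the conclusion of Theorem \ref{thm:product} holds.
\item[(iv)] For $V=\ell^2$, all spectra are admissible and $f\mapsto S_f$ is an open map into $\cS$.
\end{enumerate}
\end{theorem}

\begin{proof}
We have shown that (i) implies (ii) and (iii), and each of these implies (iv). Assume (iv). Let $(\chi_n)_{n\ge1}$ be dense in the unit ball of $C(X)$, and put
\[
f=(0,2^{-1}\chi_1,2^{-2}\chi_2,\dots)\in C(X,\ell^2),\qquad e=(1,0,0,\dots).
\]
The map $\mu\mapsto\mu(f)$ is continuous and injective, so it is a homeomorphism of $\cM$ onto $L_f$, and $h(\mu)=S_f(\mu(f))$. Admissibility of $S_f$ now gives (A1) and (A2).

To prove (A3), it suffices to approximate points $(\mu,s)\in\Delta$ with $s<1$. Fix such a point and $\varepsilon>0$. For $t>0$ let $\Gamma^t$ be the convex hull of $\Gamma_f$ and the segment $I=\{\mu(f)+te\}\times[0,s]$. It is compact and downward closed, and it has one point of height $1$. Hence $\Gamma^t=\Gamma_{S^t}$ for some $S^t\in\cS$. Every point of $\Gamma^t$ differs from a point of $\Gamma_f$ by $(t'e,0)$ with $0\le t'\le t$, so $\rho(S^t,S_f)\le t$. By openness there are $t\in(0,\varepsilon)$ and $g$ with $\norm{g-f}<\varepsilon$ and $\Gamma_g=\Gamma^t$.

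The segment $I$ is the face of $\Gamma^t$ on which the $e$-coordinate is maximal. Thus $(\mu(f)+te,s)$ is an extreme point of $\Gamma_g$. Its preimage under the continuous affine surjection $\Delta\to\Gamma_g$ is a nonempty compact face. By the Krein--Milman theorem, this face contains an extreme point $(\nu,s)$ of $\Delta$. We have $h(\nu)\ge s$ and $(\nu(g),h(\nu))\in I$, so $h(\nu)=s$. As $h$ is affine, $\nu$ is extreme in $\cM$, that is, ergodic. Finally,
\[
|\nu(f)-\mu(f)|\le\norm{f-g}+t<2\varepsilon.
\]
Letting $\varepsilon\to0$, we obtain ergodic measures of normalized entropy $s$ which converge to $\mu$.
\end{proof}

\section{The shape of the generic spectrum}\label{sec:generic}
We assume (A1)--(A3) again, and take $V=\RR^d$ with the Euclidean norm. By Corollary \ref{cor:transfer}, it is enough to prove the statements of this section for the generic $S\in\cS$. No dynamics is involved from now on.

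\subsection{Continuity, smoothness and the second derivative}

\begin{theorem}\label{thm:shape}
The generic $f\in C(X,\RR^d)$ has the following properties.
\begin{enumerate}
\item[(a)] $S_f$ is continuous on $\RR^d$ and strictly concave on $L_f$. The set $L_f$ has nonempty interior, $S_f$ is $C^1$ there, and $|\nabla S_f(\alpha)|\to\infty$ as $\alpha$ tends to $\partial L_f$ from the interior.
\item[(b)] The second derivative of $S_f$ vanishes Lebesgue almost everywhere. In particular, $S_f$ is not $C^2$ on any nonempty open subset of the interior of $L_f$.
\end{enumerate}
\end{theorem}

For $X=\Omega$ and $d=1$, part (a) contains \cite[Theorems 4.2.1 and 5.1.1]{BMM}. In (b) we refer to Alexandrov's theorem \cite[\S6.4]{EG}: a concave function has a second-order Taylor expansion at almost every interior point of its domain. The corresponding statements for generic convex bodies are due to Klee \cite{Klee} and Zamfirescu \cite{Zam}, and we adapt the usual proofs to $\cS$.

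For $S\in\cS$ put
\[
b_S(\alpha)=\min_{|u|=1}\max_{\beta\in L_S}\langle u,\beta-\alpha\rangle.
\]
This function is concave and $1$-Lipschitz. It equals $\dist(\alpha,\partial L_S)$ on $L_S$ and is negative outside $L_S$. Also $|b_S-b_{S'}|\le\rho(S,S')$ everywhere. We need a quantitative form of the norm continuity theorem \cite[Theorem 3.1.1]{BMM}.

\begin{lemma}\label{lem:interior}
If $b_S(\alpha)\ge a>0$ and $\rho(S,S')\le a/2$, then $|S(\alpha)-S'(\alpha)|\le2\rho(S,S')/a$.
\end{lemma}

\begin{proof}
Put $\delta=\rho(S,S')$ and $\theta=2\delta/a$. The closed ball of radius $a/2$ about $\alpha$ lies in both supports. By concavity and nonnegativity, $S\ge s:=(1-\theta)S(\alpha)$ on the closed ball of radius $\delta$ about $\alpha$. This ball therefore lies in the closed $\delta$-neighborhood of the compact convex set $K_{S'}(s)$, which forces $\alpha\in K_{S'}(s)$. Hence $S'(\alpha)\ge S(\alpha)-\theta$. The same argument applies with $S$ and $S'$ interchanged.
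\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:shape}]
(a) Consider the compact convex set
\[
D_S=\{(\alpha,s):\alpha\in L_S,\ |s|\le S(\alpha)\}\subset\RR^{d+1}.
\]
These are exactly the compact convex subsets of $\RR^d\times[-1,1]$ which are symmetric under $s\mapsto-s$ and have one point of height $1$. By Lemma \ref{lem:metric}(c), convergence in $\cS$ is Hausdorff convergence of the sets $D_S$.

Let $\mathcal B_k$ be the set of $S$ such that either some supporting hyperplane meets $D_S$ in a set of diameter at least $1/k$, or some point of $D_S$ has two outer unit normals at distance at least $1/k$. By compactness, $\mathcal B_k$ is closed. The complement $\mathcal G$ of $\bigcup_k\mathcal B_k$ consists of those $S$ for which $D_S$ has nonempty interior, is strictly convex, and has a unique supporting hyperplane at each boundary point.

To see that $\mathcal G$ is dense, fix $S\in\cS$. Using the Euclidean distance in $\RR^{d+1}$, put
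\[
F(z)=\dist(z,D_S)^2+\varepsilon^2|z|^2,\qquad D^\varepsilon=\{F\le\varepsilon\}.
\]
The function $F$ is $C^1$, strictly convex, and symmetric under $s\mapsto-s$. For small $\varepsilon$ we have $F<\varepsilon$ on $D_S$. Hence $D^\varepsilon$ is a symmetric strictly convex body with $C^1$ boundary, which contains $D_S$ and lies within $\sqrt\varepsilon$ of it. Rescale the last coordinate so that its maximal height becomes $1$. We get $D_{S'}$ for some $S'\in\mathcal G$, and $S'\to S$ as $\varepsilon\to0$. Thus $\mathcal G$ is a dense $G_\delta$ set.

Let $S\in\mathcal G$. The projection $L_S$ of $D_S$ has nonempty interior. For $\alpha\in\partial L_S$, a supporting hyperplane of $L_S$ at $\alpha$ extends to a vertical supporting hyperplane of $D_S$. This meets $D_S$ in only one point, so $S(\alpha)=0$. Since $S$ is nonnegative and upper semicontinuous, it is continuous at $\alpha$. It is continuous in the interior of $L_S$ by concavity, and hence on all of $\RR^d$.

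The graph of $S$ over $L_S$ lies in $\partial D_S$, so it contains no segment, and $S$ is strictly concave. Uniqueness of supporting hyperplanes shows that $S$ is $C^1$ in the interior of $L_S$, and that the outer unit normal is continuous on $\partial D_S$. The last coordinate of this normal is $(1+|\nabla S(\alpha)|^2)^{-1/2}$ at $(\alpha,S(\alpha))$ for interior $\alpha$, and it is $0$ on $\partial L_S\times\{0\}$. Therefore $|\nabla S|\to\infty$ at the boundary.

(b) Let $\mathcal U_k$ be the set of $S$ for which there are $t\in(0,1/k)$ and a compact, possibly empty, set $J\subset\{b_S>t\}$ such that $\Leb(L_S\setminus J)<2^{-k}$ and
\begin{equation}\label{eq:second}
|S(\alpha+tu)+S(\alpha-tu)-2S(\alpha)|<t^2/k\qquad(\alpha\in J,\ |u|=1).
\end{equation}
The same $t$ and $J$ work for all $S'$ near $S$. This follows from Lemma \ref{lem:interior}, compactness, and the fact that $L_{S'}$ lies in a small neighborhood of $L_S$. So $\mathcal U_k$ is open.

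If $\Gamma_S$ is a polytope, then $S$ is locally affine on an open subset of full measure in $L_S$. Choosing first $J$ in this subset and then $t$ small, we see that $S\in\mathcal U_k$. Such $S$ are dense. Indeed, given any $S\in\cS$, take a fine finite net in $\Gamma_S$ containing $(\alpha_S,1)$, add the projections of its points to height $0$, and form the convex hull. Hence $\bigcap_k\mathcal U_k$ is residual.

Take $S$ in this intersection, with corresponding $t_k$ and $J_k$. By the Borel--Cantelli lemma, almost every $\alpha\in L_S$ belongs to $J_k$ for all large $k$. If $S$ has a second-order Taylor expansion at such a point, then \eqref{eq:second} shows that the quadratic term is zero. The last assertion follows from strict concavity.
\end{proof}

\subsection{Rates at the boundary of the support}
For $S\in\cS$ and $0<t<\max b_S$, let $m_S(t)$ and $M_S(t)$ be the minimum and the maximum of $S$ on the nonempty compact set $\{b_S=t\}$. For $d=1$ this set consists of the two points $\min L_S+t$ and $\max L_S-t$. In this notation, the theorems of \cite{BMM} say that generically $M_{S_f}(t)\to0$ and $m_{S_f}(t)/t\to\infty$. We show that no rate can be added to either statement, at any part of the boundary.

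\begin{theorem}\label{thm:boundary}
Let $\varphi:(0,1)\to(0,\infty)$ satisfy $\varphi(t)\to0$ and $\varphi(t)/t\to\infty$ as $t\to0+$. Then the generic $f\in C(X,\RR^d)$ satisfies
\[
\limsup_{t\to0+}\frac{m_{S_f}(t)}{\varphi(t)}=\infty\qquad\text{and}\qquad\liminf_{t\to0+}\frac{M_{S_f}(t)}{\varphi(t)}=0.
\]
\end{theorem}

\begin{proof}
Let $\mathcal V_k$ be the set of $S$ such that $m_S(t)>k\varphi(t)$ for some $0<t<\min\{1/k,\max b_S\}$. Define $\mathcal W_k$ in the same way, with the inequality $M_S(t)<\varphi(t)/k$. It suffices to show that both sets have dense interior. Fix $S$ in the dense set $\mathcal G$ from the preceding proof.

For $0<c<1$ define $S_0=c+(1-c)S$ on $L_S$, and $S_0=0$ elsewhere. Then $S_0\in\cS$, and $S_0\to S$ as $c\to0$ by Lemma \ref{lem:metric}(c). Fix $c$, and choose $0<t<\min\{1/k,\max b_S\}$ with $k\varphi(t)<c/2$. Suppose that $\delta=\rho(S',S_0)$ is sufficiently small. Then $t<\max b_{S'}$, and every $\alpha$ with $b_{S'}(\alpha)=t$ lies in $L_S$. For these $\alpha$, Lemma \ref{lem:interior} gives
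\[
S'(\alpha)\ge c-2\delta/t>k\varphi(t).
\]
Thus $S_0$ is an interior point of $\mathcal V_k$.

Next define $S_1=\min\{S,Cb_S\}$ on $L_S$, and $S_1=0$ elsewhere. Since $S$ vanishes on $\partial L_S$, we have $b_S(\alpha_S)>0$. So $S_1\in\cS$ for large $C$. By Dini's theorem, $S_1\to S$ uniformly as $C\to\infty$, and hence also in $\cS$. Fix $C$, and choose $0<t<\min\{1/k,\max b_S\}$ with $3Ct<\varphi(t)/k$. Suppose that $\delta=\rho(S',S_1)$ is sufficiently small. Then $t<\max b_{S'}$, and $b_{S'}(\alpha)=t$ implies $0<b_S(\alpha)\le2t$. For these $\alpha$, Lemma \ref{lem:interior} gives
\[
S'(\alpha)\le2Ct+2\delta/t<\varphi(t)/k.
\]
Thus $S_1$ is an interior point of $\mathcal W_k$.
\end{proof}

\begin{remark}
Let $d=1$. Apply the theorem with $\varphi(t)=1/\log(1/t)$ and with $\varphi(t)=t\log(1/t)$. Since concavity gives a linear lower bound for $S_f$ near the endpoints, the generic $f$ satisfies
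\[
\liminf_{t\to0+}\frac{\log S_f(\max L_f-t)}{\log t}=0,\qquad
\limsup_{t\to0+}\frac{\log S_f(\max L_f-t)}{\log t}=1,
\]
and likewise at $\min L_f$. In particular, the generic spectrum is not H\"older continuous at its endpoints.
\end{remark}

\begin{remark}
For $d=1$, the functions $S_1$ in the last proof are continuous on $\RR$ and have finite one-sided derivatives at both endpoints. They are dense in $\cS$. By Corollary \ref{cor:transfer}, the non-generic behaviour first constructed in \cite[Theorem 5.2.1]{BMM} therefore occurs for a dense set of $f\in C(\Omega)$.
\end{remark}

\end{document}
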